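\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cl}{\operatorname{curl}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hX}{\widehat X}
\allowdisplaybreaks
\title{Global Strong Solutions to 2D Compressible Navier--Stokes System in Bounded Domains with Large Data and Sublinear Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic compressible Navier--Stokes system with constant shear viscosity and density-dependent bulk viscosity $\lambda(\rho)$ in a bounded simply connected planar domain, under slip boundary conditions. For arbitrarily large data, possibly containing vacuum, we prove that a unique global strong solution exists and that its density is bounded uniformly in time, provided $\lambda(\rho)$ grows at least like $\rho(\log\rho)^{-\alpha}$ for some $\alpha<1/2$. This covers $\lambda=\rho^\beta$ for all $\beta\ge1$, as well as strictly sublinear laws. For data of a prescribed size and without vacuum, it also covers an interval of exponents $\beta<1$. The main step is an estimate of the effective viscous flux integrated along a particle path. It is obtained by splitting the velocity, separately at each spatial scale, with the resolvent of the variable-coefficient Lam\'e operator.
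\end{abstract}

\section{Introduction and main results}
Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain of class $C^{2,1}$, with outer unit normal $n$. The density $\rho$ and the velocity $u$ of a viscous barotropic fluid in $\Omega$ obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla\big((\mu+\lambda(\rho))\dv u\big),
\end{cases}
\end{equation}
where $P=\rho^\gamma$, and $\gamma>1$ and $\mu>0$ are constants. We impose the initial and slip conditions
\begin{equation}\label{bc}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad u\cdot n=0,\quad \cl u=0\ \text{ on }\partial\Omega .
\end{equation}
The bulk viscosity $\lambda\in C^2((0,\infty))$ is assumed to satisfy, for some $K\ge1$,
\begin{equation}\label{lam1}
\lambda\ge0,\qquad \lambda(1)\le K,\qquad 0\le s\lambda'(s)\le K(1+\lambda(s))\quad(s>0),
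\end{equation}
together with a lower bound
\begin{equation}\label{lam2}
\lambda(s)\ge \frac{s}{K(\log s)^{\alpha}}\qquad(s\ge2).
\end{equation}

For constant viscosities, global strong solutions are known under smallness assumptions \cite{MN,HLX}, and global weak solutions are known for large data \cite{Lions}. Large strong solutions were first constructed by Vaigant--Kazhikhov \cite{VK}, for $\lambda=\rho^\beta$ with $\beta>3$. Jiu--Wang--Xin \cite{JWX} allowed vacuum, and Huang--Li \cite{HL1,HL2} lowered the exponent to $\beta>4/3$ on the torus and in the plane. Fan--Li--Li \cite{FLL} proved the same range for problem \eqref{ns}--\eqref{bc}.

There has been rapid progress recently. Fan--Jiang--Li--L\"u \cite{FJLL1,FJLL2} reached $\beta>1$, and even $\lambda=\rho\,(\log(e+\rho))^{b}$ with $b>1/2$, in bounded domains, on the torus and in the plane. The linear law $\lambda=\rho$ was then treated by Fan--Huang--Lei \cite{FHL} on the torus and by Li--Liang--Ye \cite{LLY} in the plane. To our knowledge, the linear law has remained open in bounded domains, and no sublinear law has been treated in any of these settings for general large data. This paper addresses both questions.

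We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\int f$ for $\int_\Omega f\,dx$, and $\bar f$ for the mean of $f$. Further,
\[
\nabla^\perp=(\partial_2,-\partial_1),\quad \cl v=\nabla^\perp\cdot v,\quad
\dot f=f_t+u\cdot\nabla f,\quad f^\circ=\dot f+f\dv u .
\]
Thus $\frac d{dt}\int f=\int f^\circ$ and $(\rho f)^\circ=\rho\dot f$. A vector field $v$ is called tangent if $v\cdot n=0$ on $\partial\Omega$.

\begin{definition}
A solution of \eqref{ns}--\eqref{bc} is strong if all the derivatives in \eqref{ns} are locally integrable functions and \eqref{ns} holds almost everywhere.
\end{definition}

Our main result is the following.

\begin{theorem}\label{th1}
Let $\gamma>1$, and let $\lambda\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfy \eqref{lam1} and \eqref{lam2} with
\[
0\le\alpha<\tfrac12 .
\]
Suppose that, for some $q>2$,
\begin{equation}\label{data}
0\le\rho_0\in W^{1,q},\qquad u_0\in H^1,\qquad u_0\cdot n=0\ \text{ on }\partial\Omega .
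\end{equation}
Then \eqref{ns}--\eqref{bc} has a unique strong solution in $\Omega\times(0,\infty)$ such that, for every $T<\infty$,
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad \rho_t\in L^\infty(0,T;L^2),\\
u\in L^\infty(0,T;H^1)\cap L^{1+1/q}(0,T;W^{2,q}),\\
\sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,q}),\quad \sqrt t\,u_t\in L^2(0,T;H^1),\\
\rho u\in C([0,T];L^2),\quad \sqrt\rho\,u_t\in L^2(\Omega\times(0,T)).
\end{cases}
\end{equation}
Moreover, $\sup_{t\ge0}\|\rho(t)\|_\infty$ is bounded by a constant depending only on $\Omega,\mu,\gamma,\alpha,K$, $\|\rho_0\|_\infty$ and $\|u_0\|_{H^1}$.
\end{theorem}

The second result concerns powers below one.

\begin{theorem}\label{th2}
For every $M>0$ there is $\beta_0=\beta_0(\Omega,\mu,\gamma,M)\in(0,1)$ with the following property. Let $\beta_0<\beta<1$, and let the data satisfy \eqref{data} and $\|\rho_0\|_\infty+\|u_0\|_{H^1}\le M$. Suppose that either $\lambda=\rho^\beta$ and $\inf\rho_0>0$, or $\lambda=\rho(1+\rho)^{\beta-1}$. Then \eqref{ns}--\eqref{bc} has a unique global strong solution in the class \eqref{class}, and its density is bounded uniformly in time.
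\end{theorem}

\begin{remark}
Theorem \ref{th1} applies to $\lambda=\rho^\beta$ for every $\beta\ge1$, and to $\lambda=\rho\,(\log(e+\rho))^{-\alpha}$ for every $\alpha<1/2$. It therefore contains \cite[Theorem 1.1]{FLL} and settles the linear case left open in \cite{FJLL1}. Holes, boundary friction and non-monotone $\lambda$, which are allowed in \cite{FJLL1}, are not considered here.
\end{remark}

\begin{remark}
We do not obtain a fixed $\beta<1$ valid for all data: our $\beta_0$ tends to $1$ as $M\to\infty$. A formal scaling argument suggests that doubling a density $R$ may dissipate an energy as small as $\lambda(R)/R$. The natural limit of a proof based on the finiteness of the dissipation thus appears to be $\int^\infty\lambda(s)s^{-2}\,ds=\infty$, that is, $\alpha=1$. This is only a heuristic, and the range $1/2\le\alpha\le1$ remains open.
\end{remark}

Let us comment on the proof. Put
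\[
\nu=2\mu+\lambda(\rho),\qquad F=\nu\dv u-P,\qquad \omega=\cl u ,
\]
and let $\theta$ be a primitive of $(2\mu+\lambda(s))/s$. Then \eqref{ns} gives
\begin{equation}\label{flux}
\rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad (\partial_t+u\cdot\nabla)\theta(\rho)+P=-F .
\end{equation}
To bound the density one has to control the integral of the effective viscous flux $F$ along particle paths. Suppose that $\rho\le R=2^N$. In \cite{FJLL1,FHL,LLY}, $F$ is estimated in $L^\infty$ at each time, and a factor $N^{1/2}$ is lost twice. One loss occurs in passing from $\|\nabla F\|_2$ to $\|F\|_\infty$. The other comes from the term $\int F^2|\dv u|/\nu$ in the energy estimate for $\nabla u$. For $\lambda=\rho$ one finds, roughly, that raising the density from $R/2$ to $R$ dissipates an energy $c/N$, and the harmonic series only just diverges.

Our main estimate, Proposition \ref{key}, replaces the total loss $N$ by $N^{1/2}(\log N)^2$. Both losses are still present, but they are now added rather than multiplied. We decompose $F$ into dyadic spatial scales around the particle. At each scale we split the velocity into low and high frequencies of the Lam\'e operator whose coefficients are the actual, rough, $\rho$ and $\nu$. The high frequencies contribute a time derivative, up to small errors. The material derivative of the low frequencies is given by a commutator formula, whose main terms are quadratic in $\nabla u$ and can be summed over the scales by almost orthogonality. The energy estimate for $\nabla u$ is then used without gain on only $O(\log N)$ scales.

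The estimates of Section \ref{s3} are adaptations of arguments in \cite{VK,HL1,FLL,FJLL1,LLY}, and the summation over dyadic density levels is taken from \cite{LLY}. The new part of the paper is Proposition \ref{key} and its proof.

Section \ref{s2} collects the tools. Sections \ref{s3} and \ref{s4} contain the a priori estimates, and the theorems are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}
We start from the standard local theory for positive densities; see \cite{Sol} and \cite[Lemma 2.1]{FLL}.

\begin{lemma}\label{local}
Let $0\le\lambda\in C^2((0,\infty))$ and $\rho_0,u_0\in H^2$, with $\inf\rho_0>0$ and $u_0\cdot n=\cl u_0=0$ on $\partial\Omega$. Then \eqref{ns}--\eqref{bc} has a unique strong solution on some interval $[0,T]$, with $\inf\rho>0$ and
\[
\rho,u\in C([0,T];H^2),\quad \rho_t\in C([0,T];H^1),\quad u\in L^2(0,T;H^3),\quad u_t\in L^2(0,T;H^1).
\]
\end{lemma}

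Until Section \ref{s5}, $(\rho,u)$ denotes such a solution. The next facts are classical; see \cite{NS} and \cite[Section 2]{FLL}.

\begin{lemma}
Let $1<p<\infty$. Every tangent $v\in W^{1,p}$ satisfies
\begin{equation}\label{divcurl}
\|v\|_{W^{1,p}}\le C(\|\dv v\|_p+\|\cl v\|_p).
\end{equation}
Every vector field $m\in L^p$ has a unique decomposition $m=\nabla Qm+\nabla^\perp\xi$ with $\overline{Qm}=0$ and $\xi\in W^{1,p}_0$. It is orthogonal in $L^2$, and $\|Qm\|_{W^{1,p}}+\|\xi\|_{W^{1,p}}\le C\|m\|_p$. These constants are locally uniform in $p$. Moreover, with $C=C(\Omega)$,
\begin{equation}\label{gn}
\|f\|_r\le Cr^{1/2}\|f\|_2^{2/r}\|f\|_{H^1}^{1-2/r}\quad(2\le r<\infty),\qquad
\|f\|_\infty\le C\|f\|_{W^{1,3/2}}^{1/2}\|f\|_{W^{1,3}}^{1/2}.
\end{equation}
\end{lemma}

In particular,
\begin{equation}\label{Qinf}
\|Qm\|_\infty\le C\|m\|_{3/2}^{1/2}\|m\|_3^{1/2}.
\end{equation}
We also need a weighted inequality, which for $p=4$ is used in \cite{FJLL1,FHL}.

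\begin{lemma}
Let $N\ge12$, $2\le p\le6$ and $2\mu\le\nu\le b\,2^{bN}$. Then, with $C=C(\Omega,\mu,b)$,
\begin{equation}\label{wgn}
\|f/\sqrt\nu\|_p\le CN^{\frac12-\frac1p}\|f/\sqrt\nu\|_2^{2/p}\|f\|_{H^1}^{1-2/p}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{gn}, $\|f/\sqrt\nu\|_N\le CN^{1/2}\|f/\sqrt\nu\|_2^{2/N}\|f\|_{H^1}^{1-2/N}$, because $(\sup\nu)^{1/N}\le C$. Interpolate between $L^2$ and $L^N$, and use $N^{1/N}\le C$.
\end{proof}

The following commutator identity is a form of the transport commutator lemma in \cite{FJLL1}.

\begin{lemma}
Let $m\in L^2(0,T;H^1)\cap H^1(0,T;L^2)$ and $\psi=Qm$. Then
\begin{equation}\label{comm}
\dot\psi=Q(m^\circ+\mathcal R)-\overline{\psi\dv u},\qquad \|\mathcal R\|_r\le C\|\nabla u\|_s\|m\|_p,
\end{equation}
whenever $1<p<\infty$ and $1/r=1/s+1/p\le1$.
\end{lemma}
\begin{proof}
Differentiating $m=\nabla\psi+\nabla^\perp\xi$ gives $m^\circ=\nabla\dot\psi+\nabla^\perp\dot\xi-\mathcal R$, where $|\mathcal R|\le C|\nabla u|(|\nabla\psi|+|\nabla\xi|)$. Since $u$ is tangent, $\dot\xi=0$ on $\partial\Omega$. Apply $Q$, and determine the constant from $\int\psi^\circ=0$.
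\end{proof}

Next, write $[f,g]=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. For a tangent field $v$ and for $f\in H^1$, $h\in H^1_0$, set
\[
\mathcal T(v;f,h)=\int f\big([u_1,v_2]+[v_1,u_2]\big)+\mu\int h\big([u_1,v_1]+[u_2,v_2]\big)-\int_{\partial\Omega}f\,v\cdot(u\cdot\nabla)n\,ds .
\]

\begin{lemma}
If $v\in L^2(0,T;H^2)\cap H^1(0,T;H^1)$ is tangent, then
\begin{equation}\label{ibp}
-\int\dot v\cdot(\nabla f+\mu\nabla^\perp h)=\int\big(f(\dv v)^\circ+\mu h(\cl v)^\circ\big)-\mathcal T(v;f,h),
\end{equation}
and
\begin{equation}\label{wente}
|\mathcal T(v;f,h)|\le C\|u\|_{H^1}\|v\|_{H^1}(\|\nabla f\|_2+\|\nabla h\|_2).
\end{equation}
\end{lemma}
\begin{proof}
Identity \eqref{ibp} follows by integration by parts from
\[
\dv\dot v=(\dv v)^\circ-[u_1,v_2]-[v_1,u_2],\qquad \cl\dot v=(\cl v)^\circ-[u_1,v_1]-[u_2,v_2],
\]
and from $\dot v\cdot n=-v\cdot(u\cdot\nabla)n$ on $\partial\Omega$. Taking $f=1$ and $h=0$ shows that $\mathcal T(v;1,0)=0$. So we may assume $\bar f=0$ in \eqref{wente}.

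The Hardy space estimate for Jacobians \cite{CLMS} gives $|\int_{\mathbb R^2}f_1[f_2,f_3]|\le C\prod_i\|\nabla f_i\|_{L^2(\mathbb R^2)}$. By extension, $|\int f_1[f_2,f_3]|\le C\prod_i\|f_i\|_{H^1}$ as soon as one of the three functions belongs to $H^1_0$. This bounds the second integral in $\mathcal T$, and the trace theorem bounds the third.

For the first integral, let $\tau$ be a $C^{1,1}$ extension of the unit tangent. Write $u=u^0+a\tau$ and $v=v^0+b\tau$, with $a=u\cdot\tau$ and $b=v\cdot\tau$, so that $u^0,v^0\in H^1_0$. The terms containing $u^0$ or $v^0$ are bounded as before. In $[a\tau_1,b\tau_2]+[b\tau_1,a\tau_2]$, the part containing two derivatives of $(a,b)$ is $\tau_1\tau_2([a,b]+[b,a])=0$. What remains is at most $C(|a||\nabla b|+|b||\nabla a|+|a||b|)$, and Sobolev's inequality completes the proof.
\end{proof}

The last lemma is a variant of the Rademacher--Menshov argument.

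\begin{lemma}\label{rm}
Let $A$ be a positive self-adjoint operator in a Hilbert space. For $0<\kappa_1<\dots<\kappa_J$, put $L_j=\kappa_j(\kappa_j+A)^{-1}$ and $H_j=1-L_j$. Let the linear functionals $\Lambda_j$ and the linear operator $W$ satisfy $\sum_j|\Lambda_jy|^2\le\|y\|^2$ and $\|Wv\|\le\|A^{1/2}v\|$. Then
\[
\sum_{j=1}^J|\Lambda_jH_jy|\le CJ^{1/2}\log(2J)\|y\|,\qquad
\sum_{j=1}^J|\Lambda_jH_jWL_jv|\le CJ^{1/2}\log^2(2J)\|A^{1/2}v\| .
\]
\end{lemma}
\begin{proof}
Put $L_0=0$, $L_{J+1}=1$, and $\Pi_I=\sum_{i\in I}(L_i-L_{i-1})$ for $I\subset\{1,\dots,J+1\}$. For a family of disjoint sets $I$, the $\Pi_I$ are nonnegative functions of $A$ with sum at most $1$. Hence $\sum_I\|\Pi_Iy\|^2\le\|y\|^2$, and the same holds for the norm $\|A^{1/2}\cdot\|$.

Each of $L_j$ and $H_j$ is a sum of operators $\Pi_I$ over dyadic intervals $I$, with at most two intervals of each length. Fix the length of $I$ in $H_j$ and the length of $I'$ in $L_j$. By the Cauchy--Schwarz inequality, the corresponding terms contribute to the second sum at most
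\[
2J^{1/2}\Big(\sum_{I,I'}\sum_j|\Lambda_j\Pi_IW\Pi_{I'}v|^2\Big)^{1/2}
\le2J^{1/2}\Big(\sum_{I'}\|W\Pi_{I'}v\|^2\Big)^{1/2}\le2J^{1/2}\|A^{1/2}v\| .
\]
There are at most $C\log^2(2J)$ pairs of lengths. The first sum is treated in the same way.
\end{proof}

\section{A priori estimates (I): bounds below a given density level}\label{s3}
In this section and the next we assume \eqref{lam1}, $0\le\alpha<1/2$, and
\begin{equation}\label{size}
\|\rho_0\|_\infty+\|u_0\|_{H^1}\le M .
\end{equation}
The letters $C$ and $c$ denote positive constants depending only on $\Omega,\mu,\gamma,\alpha,K,M$ and on any fixed exponents in the statement. We fix $R=2^N$, where $N$ is an integer that is large in terms of the same quantities, and suppose that
\begin{equation}\label{level}
\rho\le R\ \text{ in }\Omega\times[0,T],\qquad\text{the inequality in \eqref{lam2} holds for }2\le s\le R .
\end{equation}
No constant depends on $R$, $T$ or $\inf\rho$. By \eqref{lam1},
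\begin{equation}\label{nu}
1+\lambda(2s)\le2^K(1+\lambda(s)),\qquad \nu\le\nu_R:=2\mu+\lambda(R)\le CR^K,\qquad|\dot\nu|\le C\nu|\dv u| .
\end{equation}
Set
\[
D^2=\int\big(\nu(\dv u)^2+\mu\omega^2\big),\qquad Y=\int\rho|\dot u|^2 .
\]
The energy identity and \eqref{divcurl} give
\begin{equation}\label{energy}
\sup_{0\le t\le T}\int(\rho|u|^2+P)+\int_0^TD^2\,dt\le C,\qquad\|u\|_{H^1}\le CD .
\end{equation}

We first show that the moments of the density grow more slowly than any power of $R$. The functional below goes back to \cite{VK}, and we follow its use in \cite{FJLL1,LLY}.

\begin{lemma}\label{moment}
For every $p<\infty$ and $\varepsilon>0$, we have $\sup_{0\le t\le T}\|\rho\|_p\le C(p,\varepsilon)R^\varepsilon$.
\end{lemma}
\begin{proof}
It suffices to take $p=k+1$, where $k\ge3$ is an integer. Let $C_0$ be the bound for $\bar P$ given by \eqref{energy}. Choose $s_0\ge M+2$ with $s_0^\gamma\ge C_0+1$, and normalize $\theta$ by $\theta(s_0)=0$. Integrating $\theta'$ over $[s/2,s]$ for $s\ge2s_0$, and using \eqref{level} and \eqref{nu}, we get
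\begin{equation}\label{theta}
\nu\le C(1+\theta(\rho)_+),\qquad\rho\le C(1+N^\alpha\theta(\rho)_+).
\end{equation}
Put
\[
\psi=Q(\rho u),\qquad \Theta=(\theta(\rho)+\psi)_+,\qquad\mathcal M=R^\varepsilon+\int\rho\Theta^k .
\]
Sobolev's inequality and \eqref{energy} yield
\begin{equation}\label{psi}
\|\psi\|_p\le C\|\rho u\|_{\frac{2p}{p+2}}\le C\|\rho\|_p^{1/2},\qquad\|\psi\|_p\le C\|\rho u\|_2\le C\|\rho\|_pD .
\end{equation}
Hence $\int\rho\theta_+^k\le C\mathcal M+C\|\rho\|_p^{1+k/2}$, while $\|\rho\|_p^p\le C+CN^{\alpha k}\int\rho\theta_+^k$ by \eqref{theta}. Since $1+k/2<p$, and every fixed power of $N$ is at most $C\mathcal M$, Young's inequality gives
\begin{equation}\label{compare}
\int\rho\theta_+^k\le C\mathcal M,\qquad\|\rho\|_p^p\le CN^{\alpha k}\mathcal M .
\end{equation}

By \eqref{flux} and \eqref{comm},
\[
(\partial_t+u\cdot\nabla)(\theta(\rho)+\psi)=-P-\bar F+G,\qquad\|G\|_p\le CD\|\rho u\|_p .
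\]
From \eqref{gn} and $R^{1/N}=2$ we obtain
\[
\|\rho u\|_p\le\|\rho\|_{\frac{pN}{N-1}}\|u\|_{pN}\le CN^{1/2}(1+\|\rho\|_p)D .
\]
Also $\int\nu\le C\mathcal M^{1/k}$ by \eqref{theta} and \eqref{compare}, so that
\[
-\bar F\le C_0+CD\Big(\int\nu\Big)^{1/2}\le C_0+1+C\mathcal M^{1/k}D^2 .
\]
We have $P\ge C_0+1$ where $\rho\ge s_0$, and $\Theta\le|\psi|$ elsewhere. Therefore
\[
\mathcal M'\le C\|\psi\|_p^{k-1}+C\mathcal MD^2+C\mathcal M^{1-1/k}\|\rho\|_p^{1/k}\|G\|_p .
\]
By \eqref{psi} and \eqref{compare}, $\|\psi\|_p^{k-1}\le C\|\rho\|_p^{p/2}D^2\le C\mathcal MD^2$. Since $\frac1{kp}+\frac1p=\frac1k$, the last term is at most $CN^{\alpha+1/2}\mathcal MD^2$. As $\mathcal M(0)\le CR^\varepsilon$ and $\alpha+1/2<1$, Gronwall's inequality and \eqref{energy} give
\[
\mathcal M\le CR^\varepsilon\exp(CN^{\alpha+1/2})\le CR^{2\varepsilon}.
\]
Now \eqref{compare} proves the lemma, since $\varepsilon$ is arbitrary.
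\end{proof}

The next lemma is a rough, but time-independent, version of an estimate of Huang--Li \cite{HL1}; see also \cite[Lemmas 3.3 and 3.4]{FLL}.

\begin{lemma}\label{extra}
There is $\sigma_0=\sigma_0(\Omega,\mu)>0$ such that $\sigma:=\sigma_0\nu_R^{-1/2}\le1$ and
\[
\sup_{0\le t\le T}\|\rho u\|_{2+\sigma}\le CR^{3\gamma}.
\]
\end{lemma}
\begin{proof}
For small $\sigma$, inequality \eqref{divcurl} applied to $|u|^{\sigma/2}u$ gives
\[
\int|u|^{2+\sigma}+\int|u|^\sigma|\nabla u|^2\le C\int|u|^\sigma\big((\dv u)^2+\omega^2\big).
\]
Let $y=\int\rho|u|^{2+\sigma}$. Testing the momentum equation with $|u|^\sigma u$, we find
\[
\frac{y'}{2+\sigma}+\frac12\int|u|^\sigma\big(\nu(\dv u)^2+\mu\omega^2\big)
\le C(\sigma^2\nu_R+\sigma)\int|u|^\sigma|\nabla u|^2+CR^\gamma\int|u|^\sigma|\nabla u| .
\]
If $\sigma_0$ is small, Young's inequality leads to $y'+c\int|u|^{2+\sigma}\le CR^{3\gamma}$. Thus $y'+cy/R\le CR^{3\gamma}$, and $y\le CR^{3\gamma+1}$. Finally, $\|\rho u\|_{2+\sigma}^{2+\sigma}\le R^2y$.
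\end{proof}

Fix $\eta=\min\{1/10,(\gamma-1)/2\}$, and define
\[
X=R^\eta+\int\Big(\frac{F^2}\nu+\mu\omega^2\Big),\qquad U=\int_0^T(\|\rho\|_\infty+R^\eta)D^2\,dt .
\]
Lemma \ref{moment} implies
\begin{equation}\label{XD}
\|P\|_4^2+\|\nu\|_2\le CR^\eta,\qquad D^2\le CX,\qquad X\le C(R^\eta+D^2).
\end{equation}
The following energy estimate is essentially that of \cite{FJLL1}, which refines \cite{HL1,FLL}.

\begin{lemma}\label{Xlemma}
On $[0,T]$ we have
\begin{equation}\label{Xineq}
X'+Y\le C\big(N(\|\rho\|_\infty+R^\eta)D^2+1\big)X,\qquad\log X\le CN(1+U).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{flux} and orthogonality, $\|\nabla F\|_2^2+\mu^2\|\nabla\omega\|_2^2\le\|\rho\|_\infty Y$. Moreover $|\bar F|\le CR^{\eta/2}X^{1/2}$ by \eqref{XD}. Hence \eqref{wgn} gives
\begin{equation}\label{L4}
\|F/\sqrt\nu\|_4^2+\|\omega\|_4^2\le CN^{1/2}X^{1/2}\big(\|\rho\|_\infty^{1/2}Y^{1/2}+R^{\eta/2}X^{1/2}\big).
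\end{equation}
Use \eqref{ibp} with $(v,f,h)=(u,F,\omega)$, and substitute $\dv u=(F+P)/\nu$. In view of \eqref{nu} and $\dot P=-\gamma P\dv u$, we obtain
\[
\frac12X'+Y\le\mathcal T(u;F,\omega)+C\int|\dv u|\Big(\frac{F^2+P^2}\nu+\omega^2\Big).
\]
By \eqref{wente}, \eqref{XD} and \eqref{L4}, the right-hand side is at most $CD$ times the right-hand side of \eqref{L4}. Young's inequality gives the first estimate.

For each $t$ there is $s\in[\max\{0,t-1\},t]$ with $X(s)\le CR^\eta$. Indeed, we take $s=0$ if $t\le1$, and use \eqref{energy} and \eqref{XD} otherwise. Integrating the bound for $X'/X$ from $s$ to $t$ gives the second estimate.
\end{proof}

\section{A priori estimates (II): upper bound of the density}\label{s4}
The central estimate of the paper is the following.

\begin{proposition}\label{key}
Assume \eqref{size} and \eqref{level}. Let $I=[t_0,t_1]\subset[0,T]$, and let $x(t)\in\overline\Omega$ be a particle path, so that $x'=u(x,t)$. Then
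\begin{equation}\label{keyest}
\Big|\int_IF(x(t),t)\,dt\Big|\le CN^{1/2}(\log N)^2\Big(1+U+R\int_IX\,dt\Big)+CN^2R^{1/2}\nu_R^{1/4}.
\end{equation}
\end{proposition}

\subsection{Normalization and decomposition}
Until the end of the proof of Proposition \ref{key}, we replace
\[
(\rho,u,\nu,P,F,X,Y)(t)\quad\text{by}\quad(R^{-1}\rho,\,Ru,\,\nu,\,RP,\,RF,\,R^2X,\,R^3Y)(Rt),
\]
and $x(t)$ and $I$ by $x(Rt)$ and $R^{-1}I$. We keep the same letters, with $D$ and $\omega$ referring to the new velocity. The continuity equation, the first equation in \eqref{flux}, the relation $F=\nu\dv u-P$ and the left-hand side of \eqref{keyest} are unchanged. So are the bounds on $\nu$ and $\dot\nu$ in \eqref{nu} and \eqref{XD}, and Lemma \ref{extra}.

Write $\langle v,w\rangle=\int\rho\,v\cdot w$ and $\|v\|_\rho^2=\langle v,v\rangle$, so that $Y=\|\dot u\|_\rho^2$. The results of Section \ref{s3} become
\begin{equation}\label{norm}
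\begin{gathered}
0<\rho\le1,\qquad\|u\|_\rho^2\le CR,\qquad R^2+\int\Big(\frac{F^2}\nu+\mu\omega^2\Big)\le X,\\
D^2+\|P\|_4^2\le CX,\qquad X'+Y\le C_1NX^2 .
\end{gathered}
\end{equation}
By \eqref{Xineq}, the quantity
\[
\mathcal E=\int_IX\,dt+N^{-1}\log X(t_0)
\]
is at most $C$ times the bracket on the right-hand side of \eqref{keyest}.

We need a majorant of $X$ whose derivative is controlled from both sides. Let $\hX$ solve
\[
\hX'=C_1N\hX(2X-\hX),\qquad\hX(t_0)=X(t_0).
\]
The function $g=1/\hX-1/X$ satisfies $g'\le-2C_1NXg$ and $g(t_0)=0$. Hence $\hX\ge X$. Integrating $(\log\hX)'$ and $(\log X)'$ gives $\int_I\hX\,dt\le C\mathcal E$ and $\int_IY/X\,dt\le CN\mathcal E$. With $Z=Y^{1/2}+\hX$, we therefore have
\begin{equation}\label{Z}
|\hX'|\le CN\hX^2,\qquad\int_I\hX\,dt\le C\mathcal E,\qquad\int_IZ\,dt\le CN^{1/2}\mathcal E .
\end{equation}
Define the length $\ell(t)=N^{-2}\hX^{-1/2}$. As in the proof of \eqref{L4}, we have $\|F\|_{H^1}+\|\omega\|_{H^1}\le CZ$. Then \eqref{divcurl} and \eqref{wgn} give $\|u\|_{W^{1,4}}^2\le CN^{1/2}X^{1/2}Z$. Consequently
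\begin{equation}\label{ell}
\ell\|u\|_{W^{1,4}}^2\le CZ,\qquad|\ell'|\le CN\hX\ell\le CZ^{1/2}.
\end{equation}

Fix a smooth function $\phi$ with $0\le\phi\le1$, equal to $1$ on the unit disc and supported in the disc of radius $2$. Let $B_j$ be the disc with center $x(t)$ and radius $2^{1-j}$, and put
\[
\phi_j(y)=\phi(2^j(y-x(t))),\qquad S_jg=\frac{\int\phi_jg}{\int\phi_j},\qquad\Delta_jg=S_{j+1}g-S_jg .
\]
Here $\int\phi_j\ge c4^{-j}$. When we apply Poincar\'e's inequality on a disc, functions are extended to $\mathbb R^2$ by a fixed Sobolev extension operator, after subtracting their mean. This gives
\[
|\Delta_jg|\le C2^j\|\nabla g\|_{L^1(B_j)}\le C\sum_{i\ge j}2^{j-i}\|\nabla g\|_{L^2(B_i\setminus B_{i+1})}.
\]
Thus, if we set $\Lambda_jy=\Delta_jQ(\rho y)$, then
\begin{equation}\label{bessel}
\sum_j|\Delta_jg|^2\le C\|\nabla g\|_2^2,\qquad\sum_j|\Lambda_jy|^2\le C\|y\|_\rho^2 .
\end{equation}
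We also have
\begin{equation}\label{Lr}
|\Delta_jQm|\le C2^{j(2/r-1)}\|m\|_r\qquad(1\le r\le2).
\end{equation}
Indeed, $\Delta_jQm=-\int z\cdot m$, where $z$ is the tangent gradient field whose divergence is the kernel of $\Delta_j$. Now $\|z\|_2\le C$ by \eqref{bessel}, and $\|z\|_\infty\le C2^j$ by \eqref{divcurl} and \eqref{gn}. H\"older's inequality gives \eqref{Lr}.

Let $j_0=\lceil N/2\rceil$, and define the integer $j_1=j_1(t)>j_0$ by $1\le2^{j_1}\ell<2$. Put $\chi_j(t)=\phi(2^j\ell(t),0)$, so that $\chi_j=1$ for $j<j_1$ and $\chi_j=0$ for $j>j_1$. Since $\Delta_jF=\Lambda_j\dot u$ by \eqref{flux}, we have
\begin{equation}\label{split}
F(x(t),t)=\big(F(x(t),t)-S_{j_1}F\big)+\sum_{j\ge j_0}\chi_j\Lambda_j\dot u+\big(S_{j_0}F-\chi_{j_1}\Delta_{j_1}F\big).
\end{equation}
The last bracket is at most $CZ$ in absolute value, because $|\Delta_{j_1}F|\le C\|\nabla F\|_2$ and
\[
|S_{j_0}F|\le C2^{3j_0/2}\|F\|_{4/3}\le CR^{3/4}\|\nu\|_2^{1/2}X^{1/2}\le CX .
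\]

To split the velocity, we introduce on tangent $H^1$ fields the form
\[
\fa(v,w)=\int(\nu\dv v\dv w+\mu\cl v\cl w),\qquad\|v\|_\fa^2=\fa(v,v).
\]
Let $A=A(t)$ be the associated positive self-adjoint operator for the product $\langle\cdot,\cdot\rangle$. Its domain consists of the $H^2$ fields satisfying the boundary conditions in \eqref{bc}, and
\[
\rho Av=-\nabla F_v-\mu\nabla^\perp\omega_v,\qquad F_v:=\nu\dv v,\quad\omega_v:=\cl v .
\]
By orthogonality, $\rho\le1$ and $\int\nu\le R$,
\begin{equation}\label{Av}
\|\nabla F_v\|_2+\|\nabla\omega_v\|_2\le C\|Av\|_\rho,\qquad
\|F_v\|_{H^1}+\|\omega_v\|_{H^1}\le C(\|Av\|_\rho+R^{1/2}\|v\|_\fa).
\end{equation}
For $j\ge j_0$, set
\[
\kappa_j=N^44^j\ge R,\qquad L_j=\kappa_j(\kappa_j+A)^{-1},\qquad H_j=1-L_j .
\]
With $\sigma$ as in Lemma \ref{extra} and $J=\lceil N^2/\sigma\rceil$, define
\[
v_j=L_ju\quad(j_0\le j<J),\qquad v_j=0\quad(j\ge J).
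\]
The numbers $\kappa_j$ and $J$ do not depend on time. Elliptic regularity and difference quotients in $t$ show that $v_j\in L^\infty(I;H^2)\cap H^1(I;H^1)$, which justifies the computations below. We estimate in turn the first term of \eqref{split}, the contribution of $u-v_j$, and that of $v_j$.

\subsection{Small scales and high frequencies}
Below the length $\ell$ we use the momentum equation in a frame moving with the local center of mass.

\begin{lemma}\label{small}
We have $\big|\int_I(F(x(t),t)-S_{j_1}F)\,dt\big|\le C+C\int_IZ\,dt$.
\end{lemma}
\begin{proof}
Let $B$ be the disc with center $x(t)$ and radius $2\ell$, and put
\[
\zeta=\phi\Big(\frac{y-x(t)}\ell\Big),\quad m_0=\int\rho\zeta^2,\quad V=\frac1{m_0}\int\rho\zeta^2u,\quad m=\rho\zeta^2(u-V),\quad\psi=Qm .
\]
Since $\rho\zeta^2\le1$, inequality \eqref{Qinf} gives
\begin{equation}\label{Qm0}
\|Q(\rho\zeta^2e)\|_\infty\le Cm_0^{1/2}|e|\qquad\text{for }e\in\mathbb R^2 .
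\end{equation}
Let $u_B$ be the mean of $u$ on $B\cap\Omega$. Then $\|u-u_B\|_{L^p(B\cap\Omega)}\le C\ell^{2/p}D$ for $p\le3$, and hence $|V-u_B|\le Cm_0^{-1/2}\ell D$. By \eqref{Qinf} and \eqref{Qm0},
\begin{equation}\label{psismall}
\|\psi\|_\infty\le C\ell D\le C .
\end{equation}
Morrey's inequality and \eqref{ell} show that, on $B\cap\Omega$,
\[
|u-V|+|u-u(x(t))|\le C\ell^{1/2}\|u\|_{W^{1,4}}\le CZ^{1/2},\qquad|\dot\zeta|\le C\ell^{-1}Z^{1/2}.
\]
Differentiating the identity $\int m=0$ gives $m_0V'=\int\rho\zeta^2\dot u+2\int\rho\zeta\dot\zeta(u-V)$. Therefore $|V'|\le Cm_0^{-1/2}Z$.

Let $f=F-S_{j_1}F$. Let $h$ be $\omega$ minus its mean on $B$ if $B\subset\Omega$, and let $h=\omega$ otherwise. In both cases $\zeta^2h\in H^1_0$, and Poincar\'e's inequality gives
\[
\|f\|_{L^3(B\cap\Omega)}+\|h\|_{L^3(B\cap\Omega)}\le C\ell^{2/3}Z .
\]
In the second case we have used that $\omega$, extended by zero, vanishes on a fixed fraction of the doubled disc. By \eqref{flux},
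\[
m^\circ=\nabla(\zeta^2f)+\mu\nabla^\perp(\zeta^2h)-\rho\zeta^2V'+g,\qquad
g=2\rho\zeta\dot\zeta(u-V)-f\nabla\zeta^2-\mu h\nabla^\perp\zeta^2 .
\]
The field $g$ is supported in $B$ and satisfies $\|g\|_3\le C\ell^{-1/3}Z$. So $\|Qg\|_\infty\le CZ$ by \eqref{Qinf}. Next, $\|Q(\rho\zeta^2V')\|_\infty\le CZ$ by \eqref{Qm0}. The remainder in \eqref{comm} satisfies
\[
\|Q\mathcal R\|_\infty\le C\|\nabla u\|_4\|m\|_{12/5}^{1/2}\|m\|_{12}^{1/2}\le C\|\nabla u\|_4\,\ell^{1/2}Z^{1/2}\le CZ .
\]
The means of $\zeta^2f$ and $\psi\dv u$ are also at most $CZ$ in absolute value. Evaluating \eqref{comm} at $x(t)$, where $\zeta=1$, we conclude that
\[
\Big|\frac d{dt}\psi(x(t),t)-f(x(t),t)\Big|\le CZ .
\]
Integration and \eqref{psismall} finish the proof.
\end{proof}

\begin{lemma}\label{high}
We have
\[
\Big|\int_I\sum_{j\ge j_0}\chi_j\Lambda_j(\dot u-\dot v_j)\,dt\Big|\le C\int_IZ\,dt+CN^2R^{1/2}\nu_R^{1/4}.
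\]
\end{lemma}
\begin{proof}
Put $m_j=\rho(u-v_j)$ and $\psi_j=Qm_j$, and define
\[
b_j=\|m_j\|_2\quad(j<J),\qquad b_j=2^{-j\sigma/(2+\sigma)}\|\rho u\|_{2+\sigma}\quad(j\ge J).
\]
By Lemma \ref{extra} and the choice of $J$,
\begin{equation}\label{tail}
\sum_{j\ge J}b_j\le C\sigma^{-1}2^{-N^2/3}R^{3\gamma}\le CR^{-2}.
\end{equation}
For $j<J$, the spectral theorem gives $b_j\le\|H_ju\|_\rho\le\min\{\kappa_j^{-1/2}D,\|u\|_\rho\}$. Since $2^{j_1}\le2N^2\hX^{1/2}$, it follows in both cases that
\begin{equation}\label{bj}
2^jb_j\le C\hX^{1/2}\min\{N^{-2},R\,2^{j-j_1}\}\qquad(j_0\le j\le j_1).
\end{equation}

By \eqref{comm}, we have $\Lambda_j(\dot u-\dot v_j)=\Delta_j\dot\psi_j-\Delta_jQ\mathcal R_j$. Apply \eqref{Lr} with $r=1$ if $j<J$, and with $1/r=1/2+1/(2+\sigma)$ if $j\ge J$. This gives $|\Delta_jQ\mathcal R_j|\le C2^jDb_j$. H\"older's inequality also gives
\[
|\Delta_j\psi_j|\le C\|\nabla\psi_j\|_{L^2(B_j)}\le Cb_j .
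\]
Next, for any function $\psi$,
\[
\frac d{dt}S_j\psi-S_j\dot\psi=\frac{\int\phi_j^\circ\,(\psi-S_j\psi)}{\int\phi_j},\qquad
\|\phi_j^\circ\|_2\le C\Big(D+\sup_{B_j\cap\Omega}|u-u(x(t))|\Big).
\]
To bound the supremum, compare the means of $u$ on dyadic discs with radii between $\ell$ and $2^{-j}$, and use Morrey's inequality and \eqref{ell} below the radius $\ell$. The result is $\|\phi_j^\circ\|_2\le C(1+j_1-j)Z^{1/2}$ for $j\le j_1$. The same bound holds for $\phi_{j+1}^\circ$. By Poincar\'e's inequality, we arrive at
\[
\Big|\Lambda_j(\dot u-\dot v_j)-\frac d{dt}\Delta_j\psi_j\Big|\le C(1+j_1-j)Z^{1/2}\,2^jb_j\qquad(j_0\le j\le j_1).
\]
By \eqref{bj}, the sum of the right-hand sides is at most $C\hX^{1/2}Z^{1/2}\le CZ$.

It remains to integrate $\sum_j\chi_j\frac d{dt}\Delta_j\psi_j$ by parts in time. Only $\chi_{j_1}'$ can be nonzero, and by \eqref{ell} and \eqref{bj},
\[
|\chi'_{j_1}|\,b_{j_1}\le CN\hX\cdot N^{-4}\le CZ .
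\]
At the endpoints of $I$ we use Lemma \ref{rm}, \eqref{bessel} and \eqref{tail}:
\[
\sum_{j\ge j_0}|\Delta_j\psi_j|\le\sum_{j_0\le j<J}|\Lambda_jH_ju|+C\le CJ^{1/2}(\log J)R^{1/2}\le CN^2\nu_R^{1/4}R^{1/2}.\qedhere
\]
\end{proof}

\subsection{Low frequencies}
\begin{lemma}\label{low}
For almost every $t\in I$,
\[
\sum_{j=j_0}^{j_1}|\Lambda_j\dot v_j|\le C(\log N)Z+CN^{1/2}(\log N)^2\hX .
\]
\end{lemma}
\begin{proof}
Only the indices with $j_0\le j\le j_1$ and $j<J$ contribute, and all sums over $j$ below are restricted to them.

\emph{Step 1. A formula for $\dot v_j$.} For $v,w$ in the domain of $A$, put $\mathcal T(v,w)=\mathcal T(v;F_w,\omega_w)$ and
\[
\mathcal B(v,w)=\int\big((\nu\dv u-\dot\nu)\dv v\dv w+\mu\,\omega_v\omega_w\dv u\big).
\]
Two applications of \eqref{ibp} give
\[
\frac d{dt}\fa(v,w)=\langle\dot v,Aw\rangle+\langle Av,\dot w\rangle+\mathcal T(v,w)+\mathcal T(w,v)-\mathcal B(v,w).
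\]
Fix a time-independent $w$, and differentiate the identity $\kappa_j\langle v_j-u,w\rangle+\fa(v_j,w)=0$. The terms containing $\dot w=u\cdot\nabla w$ cancel, because $\kappa_j(v_j-u)+Av_j=0$. We get
\begin{equation}\label{vdot0}
\langle\dot v_j,(\kappa_j+A)w\rangle=\kappa_j\langle\dot u,w\rangle-\mathcal T(v_j,w)-\mathcal T(w,v_j)+\mathcal B(v_j,w).
\end{equation}
By \eqref{wente} and \eqref{Av}, $|\mathcal T(v,w)|\le CD\|v\|_\fa\|Aw\|_\rho$. Hence there is a linear operator $W$, independent of $j$, such that
\[
\mathcal T(v,w)=\langle Wv,Aw\rangle,\qquad\|Wv\|_\rho\le CD\|v\|_\fa .
\]
At a fixed time, take $w=(\kappa_j+A)^{-1}y$ in \eqref{vdot0}. This yields
\begin{equation}\label{vdot}
\dot v_j=L_j\dot u-H_jWL_ju+r_j,\qquad\langle r_j,y\rangle=\mathcal B(v_j,w)-\mathcal T(w,v_j).
\end{equation}

\emph{Step 2. The term $L_j\dot u$.} By \eqref{flux} and \eqref{norm}, $|\langle\dot u,w\rangle|\le X^{1/2}\|w\|_\fa$ for tangent $w$. Also $\|L_jy\|_\fa\le\kappa_j^{1/2}\|y\|_\rho$, and
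\begin{equation}\label{kap}
\kappa_j^{1/2}\le2N^42^{j-j_1}\hX^{1/2}.
\end{equation}
Therefore
\begin{equation}\label{step2}
\sum_j\|L_j\dot u\|_\rho\le C\sum_j\min\{Y^{1/2},N^42^{j-j_1}\hX\}\le C(\log N)Z .
\end{equation}

\emph{Step 3. The term $r_j$.} Let $u^k$ be the spectral projection of $u$ for the operator $A+R$ and the interval $[4^k,4^{k+1})$. It vanishes unless $4^{k+1}>R$. The numbers $e_k=2^k\|u^k\|_\rho$ satisfy $\sum_ke_k^2\le D^2+R\|u\|_\rho^2\le CX$. Define
\[
\delta_j^2=\sum_k\min\{(4^k/\kappa_j)^{1/4},\,\kappa_j/4^k\}\,e_k^2 .
\]
Then
\begin{equation}\label{delta}
\sum_j\delta_j^2\le CX,\qquad\delta_j\le\kappa_j^{1/2}\|u\|_\rho,\qquad\|Av_j\|_\rho\le C\kappa_j^{1/2}\delta_j .
\end{equation}
For the last bound we used $\|L_ju^k\|_\rho\le\min\{1,\kappa_j/4^k\}\|u^k\|_\rho$, which holds because $\kappa_j\ge R$.

Write $g(v)=(\sqrt\nu\dv v,\sqrt\mu\cl v)$, and let $p\in\{3,6\}$. By \eqref{wgn} and \eqref{Av},
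\[
\|g(L_ju^k)\|_p\le C(N4^k)^{\frac12-\frac1p}\min\{1,\kappa_j/4^k\}\,e_k .
\]
Summing over $k$ with the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{gv}
\|g(v_j)\|_p\le C(N\kappa_j)^{\frac12-\frac1p}\delta_j .
\end{equation}
Now let $\|y\|_\rho=1$ and $w=(\kappa_j+A)^{-1}y$. Then $\|w\|_\fa\le\kappa_j^{-1/2}$ and $\|Aw\|_\rho\le1$. So \eqref{wgn} and \eqref{Av} give
\begin{equation}\label{gw}
\|g(w)\|_p\le C(N\kappa_j)^{\frac12-\frac1p}\kappa_j^{-1/2}.
\end{equation}
By \eqref{nu}, $|\mathcal B(v_j,w)|\le C\int|\dv u||g(v_j)||g(w)|$. Split $\dv u=f_0+f_1$, and use $p=3$ for $f_0$ and $p=6$ for $f_1$ in \eqref{gv} and \eqref{gw}. We get
\[
|\mathcal B(v_j,w)|\le CN^{1/2}\delta_j\varepsilon_j,\qquad
\varepsilon_j=\inf_{\dv u=f_0+f_1}\Big((N\kappa_j)^{-1/6}\|f_0\|_3+(N\kappa_j)^{1/6}\|f_1\|_{3/2}\Big).
\]
The number $\varepsilon_j$ equals $s^{-1/2}$ times Peetre's $K$-functional of $\dv u$ for the couple $(L^{3/2},L^3)$, evaluated at $s=(N\kappa_j)^{-1/3}$. These values of $s$ form a geometric sequence, and $(L^{3/2},L^3)_{1/2,2}=L^2$ by \cite[Theorem 5.3.1]{BL}. Hence $\sum_j\varepsilon_j^2\le CD^2$.

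Moreover, $|\mathcal T(w,v_j)|\le CD\|w\|_\fa\|Av_j\|_\rho\le CD\delta_j$. Altogether,
\begin{equation}\label{rj}
\|r_j\|_\rho\le C(D+N^{1/2}\varepsilon_j)\,\delta_j .
\end{equation}

\emph{Step 4. Summation.} Consider first the indices $j\ge j_1-2N$, of which there are at most $2N+1$. Lemma \ref{rm} and \eqref{bessel} give
\[
\sum_{j\ge j_1-2N}|\Lambda_jH_jWL_ju|\le CN^{1/2}(\log N)^2D^2 .
\]
By \eqref{delta}, \eqref{rj} and the Cauchy--Schwarz inequality, $\sum_{j\ge j_1-2N}\|r_j\|_\rho\le CN^{1/2}X$.

For the remaining indices we use the kinetic energy. By \eqref{norm}, \eqref{kap} and \eqref{delta},
\[
\|v_j\|_\fa+\delta_j\le2\kappa_j^{1/2}\|u\|_\rho\le CR\,2^{j-j_1}\hX^{1/2}.
\]
It follows that
\[
\sum_{j<j_1-2N}\big(\|H_jWv_j\|_\rho+\|r_j\|_\rho\big)\le CN^{1/2}R\,2^{-2N}\hX\le C\hX .
\]
Since $|\Lambda_jy|\le C\|y\|_\rho$, these bounds, \eqref{vdot} and \eqref{step2} prove the lemma.
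\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Integrate \eqref{split} over $I$, and apply Lemmas \ref{small}--\ref{low} and \eqref{Z}. This gives
\[
\Big|\int_IF(x(t),t)\,dt\Big|\le CN^{1/2}(\log N)^2\mathcal E+CN^2R^{1/2}\nu_R^{1/4}.
\]
In the original variables, this implies \eqref{keyest}.
\end{proof}

\subsection{The density bound}
From now on we use the original variables.

\begin{proposition}\label{upper}
There is a number $R_*=2^{N_*}$, depending only on $\Omega,\mu,\gamma,\alpha,K,M$, with the following property. Suppose that $\lambda$ satisfies \eqref{lam1}, and that the inequality in \eqref{lam2} holds for $2\le s\le R_*$. Then every solution in the class of Lemma \ref{local} whose data satisfy \eqref{size} has $\rho<R_*$ throughout its interval of existence.
\end{proposition}
\begin{proof}
Let $N_0$ be large, with $2^{N_0-1}>M$, and suppose that the density reaches $2^{N_*}$. For $N_0\le N\le N_*$, let $T_N$ be the first time at which $\|\rho\|_\infty=R=2^N$. Then \eqref{level} holds with $T=T_N$. Denote the corresponding value of $U$ by $U_N$.

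Take a particle path with $\rho(x(T_N),T_N)=R$. Let $t_0$ be the last earlier time at which the density on this path equals $R/2$, and put $I=[t_0,T_N]$. On $I$ we have $\|\rho\|_\infty\ge R/2$. Hence, by \eqref{XD},
\[
R\int_IX\,dt\le CU_N+CR^{1+\eta}|I| .
\]
By \eqref{nu}, $\theta(R)-\theta(R/2)\ge c\nu_R$. Integrating the second equation in \eqref{flux} along the path and using Proposition \ref{key}, we find
\[
c\nu_R+(R/2)^\gamma|I|\le CN^{1/2}(\log N)^2\big(1+U_N+R^{1+\eta}|I|\big)+CN^2R^{1/2}\nu_R^{1/4}.
\]
Recall that $1+\eta<\gamma$ and $\nu_R\ge R/(KN^\alpha)$. If $N_0$ is large enough, every term on the right except the one containing $U_N$ is absorbed by the left-hand side. Thus
\begin{equation}\label{cost}
2^{-N}U_N\ge cN^{-\alpha-1/2}(\log N)^{-2}\qquad(N_0\le N\le N_*).
\end{equation}

On the other hand, $t\le T_N$ implies $\|\rho(t)\|_\infty\le2^N$. Summing a geometric series and using \eqref{energy}, we get
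\[
\sum_{N=N_0}^{N_*}2^{-N}U_N=\int_0^{T_{N_*}}D^2\sum_{N:\,T_N\ge t}\big(2^{-N}\|\rho(t)\|_\infty+2^{-(1-\eta)N}\big)\,dt\le C .
\]
Since $\alpha+1/2<1$, the series formed by the right-hand sides of \eqref{cost} diverges. We reach a contradiction by choosing $N_*$ large enough, in terms of the stated quantities only.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s5}
Once the density is bounded, the growth of $\lambda$ at infinity plays no further role. The higher order estimates are those of \cite[Sections 4 and 5]{FLL} and \cite{HL1}; see \cite{FJLL1} for laws other than powers. We state them and indicate how $\lambda$ enters.

\begin{proposition}\label{higher}
Under the assumptions of Proposition \ref{upper}, the solution of Lemma \ref{local} exists for all time. For every $T<\infty$ and $q>2$,
\begin{equation}\label{lower}
\inf_{\Omega\times(0,T)}\rho\ge C(T)^{-1}\inf_\Omega\rho_0,
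\end{equation}
and
\begin{equation}\label{hi}
\begin{split}
&\sup_{0\le t\le T}\big(\|\rho\|_{W^{1,q}}+\|u\|_{H^1}+t\|u\|_{H^2}^2\big)\\
&\qquad+\int_0^T\big(Y+\|\nabla^2u\|_q^{1+1/q}+t\|\nabla^2u\|_q^2+t\|u_t\|_{H^1}^2\big)\,dt\le\widetilde C .
\end{split}
\end{equation}
Here $\widetilde C$ depends also on $T$, $q$, $\|\rho_0\|_{W^{1,q}}$ and a bound for $\lambda'$ on the range of $\rho$.
\end{proposition}
\begin{proof}
Take $R=R_*$ in Section \ref{s3}. Then \eqref{Xineq} and \eqref{L4} give
\[
\sup_{0\le t\le T}\|u\|_{H^1}\le C,\qquad\int_0^TY\,dt\le C(T),\qquad\|\nabla u\|_4^4\le C(1+Y).
\]
Together with $\rho\le R_*$, these are the bounds from which \cite[Section 4]{FLL} starts.

Since $\lambda(\rho)$ and $\rho\lambda'(\rho)$ are bounded, we have $\dot F=\nu\dv\dot u+O(1+|\nabla u|^2)$ and $\dot\omega=\cl\dot u+O(|\nabla u|^2)$. Also $\dot\omega=0$ on $\partial\Omega$, and
\[
(\rho\dot u)^\circ=\nabla\dot F+\mu\nabla^\perp\dot\omega+O\big(|\nabla u|(|\nabla F|+|\nabla\omega|)\big).
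\]
Extend $n$ to a $C^{1,1}$ field, and test this equation with the tangent field $w=\dot u+(u\cdot(u\cdot\nabla)n)n$. This gives
\[
\frac d{dt}\int\rho|w|^2+c\|w\|_{H^1}^2\le C(1+Y)^2 .
\]
The quantities $1+\int\rho|w|^2$ and $1+Y$ are comparable, so Gronwall's inequality bounds $\sup_t tY$ and $\int_0^Tt\|\dot u\|_{H^1}^2\,dt$. The interpolation in \cite[Lemma 4.3]{FLL}, which does not involve $\lambda$, then bounds
\[
\int_0^T\big(\|\nabla F\|_q+\|\nabla\omega\|_q+\|F\|_\infty+\|\omega\|_\infty\big)^{1+1/q}\,dt .
\]
In particular $\dv u\in L^1(0,T;L^\infty)$, which gives \eqref{lower}.

For any $\lambda$, the field $\Psi=\nu\nabla\rho$ and the divergence of $u$ satisfy
\[
\Psi_i^\circ+\partial_iu\cdot\Psi+\rho\,\partial_i(F+P)=0,\qquad\nu\nabla\dv u=\nabla(F+P)-\lambda'(\rho)\dv u\,\nabla\rho .
\]
The logarithmic Gronwall argument of \cite[Proposition 4.1]{FLL} uses $\lambda$ only through these two identities and the bounds on $\lambda$ and $\lambda'$. It yields \eqref{hi}. Finally, by \eqref{lower} the density stays in a compact subset of $(0,\infty)$, on which $\lambda$ is of class $C^2$. The $H^2$ estimate and the continuation argument of \cite[Proposition 5.1]{HL1} and \cite[Proposition 5.1]{FLL} therefore apply, and the solution is global.
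\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Choose data $(\rho_0^\delta,u_0^\delta)$ as in Lemma \ref{local}, with $\rho_0^\delta\in W^{1,q}$, that converge to $(\rho_0,u_0)$ in $W^{1,q}\times H^1$. This is possible because the domain of the Laplacian with the boundary conditions \eqref{bc} is dense in the space of tangent $H^1$ fields.

Apply Propositions \ref{upper} and \ref{higher} with $M=\|\rho_0\|_\infty+\|u_0\|_{H^1}+1$. The corresponding solutions are global and satisfy $\rho^\delta<R_*$. Since $\lambda'$ is bounded on $[0,R_*]$, they satisfy \eqref{hi} uniformly in $\delta$. Along a subsequence, $\rho^\delta$ converges uniformly on $\overline\Omega\times[0,T]$, and $u^\delta$ converges in $L^2(0,T;H^1)$, for every $T$. As in \cite[Section 5.1]{FLL}, the limit is a strong solution in the class \eqref{class}. It satisfies $\rho\le R_*$.

For uniqueness, let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be two solutions in the class \eqref{class}. Put $r=\rho-\tilde\rho$ and $w=u-\tilde u$. The continuity equations give
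\[
\frac d{dt}\|r\|_2\le C\|\nabla\tilde u\|_\infty\|r\|_2+C\|w\|_{H^1},
\qquad\text{so that}\qquad\|r(t)\|_2^2\le Ct\int_0^t\|w\|_{H^1}^2\,ds .
\]
Since $\lambda$ and $P$ are Lipschitz on the range of the densities, the momentum equations give
\[
\frac d{dt}\int\rho|w|^2+c\|w\|_{H^1}^2\le C\|\nabla\tilde u\|_\infty\int\rho|w|^2+Cg\|r\|_2^2,
\]
where $g=1+\|\tilde u_t+\tilde u\cdot\nabla\tilde u\|_4^2+\|\nabla\tilde u\|_\infty^2$. By \eqref{class}, both $tg$ and $\|\nabla\tilde u\|_\infty$ belong to $L^1(0,T)$, and $\int\rho|w|^2\to0$ as $t\to0$. Gronwall's inequality gives $w=0$ and $r=0$. \qed

\subsection{Proof of Theorem \ref{th2}}
Let $R_*$ be given by Proposition \ref{upper} for $\alpha=0$, $K=2$, and $M+1$ in place of $M$. Put
\[
\beta_0=1-\frac1{\log_2(1+R_*)} .
\]
For $\beta_0<\beta<1$, both laws satisfy \eqref{lam1} with $K=2$. For $2\le s\le R_*$ they also satisfy $\lambda(s)\ge s(1+R_*)^{\beta-1}\ge s/2$. Hence Propositions \ref{upper} and \ref{higher} apply.

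The law $\rho(1+\rho)^{\beta-1}$ belongs to $C^1([0,\infty))$, so the proof of Theorem \ref{th1} applies without change. For $\lambda=\rho^\beta$ and $\inf\rho_0>0$, estimate \eqref{lower} keeps the approximate densities away from zero on $[0,T]$, uniformly in $\delta$. The density of any solution in the class \eqref{class} also stays away from zero, since $\dv u\in L^1(0,T;L^\infty)$. Thus $\lambda'$ is bounded on the relevant ranges, and the same proof applies. \qed

\end{document}
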